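\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{question}[theorem]{\bf Question}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\hh}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\ob}[1]{\mathcal R(#1)}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title{Global generalized resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the question, going back to Saphar and to Apostol and Clancey, whether a Hilbert space operator has a generalized resolvent on the whole of its regular set. For operators on separable spaces with prescribed nullity and deficiency, the answer is affirmative exactly when each of these two numbers is $0$ or $\infty$. The counterexamples are built from subnormal contractions $T$ for which $I-T^*T$ has arbitrarily small trace. Our starting point is the spectral dichotomy of Chavan and Stochel, which compares the spectra of an operator and of its left inverses. When the cokernel is infinite dimensional, we obtain a converse to it which lists all spectra of left inverses. We also prove Zem\'anek's formula for the distance to the left spectrum in every unital Banach algebra, and show that the supremum in this formula need not be attained.
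\end{abstract}

\maketitle

\section{Introduction}

We write $\mathbb Z_+$ for the set of non-negative integers, $\D_r$ for the open disc of radius $r$ about the origin, and $\D$ for $\D_1$. If $\varOmega\subseteq\C$, then $\partial\varOmega$ is its boundary and $\varOmega^*$ is its mirror image in the real axis. All Hilbert spaces are complex and separable, so dimensions lie in $\mathbb Z_+\cup\{\infty\}$. The bounded operators from $\hh$ to $\kk$ form the space $\B(\hh,\kk)$, and $\B(\hh)=\B(\hh,\hh)$. The range, spectrum, left spectrum and spectral radius of $T$ are denoted by $\ob T$, $\sigma(T)$, $\sigma_l(T)$ and $r(T)$. We abbreviate $T-\lambda I$ to $T-\lambda$. The orthogonal sum of $n\leqslant\infty$ copies of $T$ is $T^{(n)}$, and $\dotplus$ indicates a direct sum which need not be orthogonal.

The \emph{Cauchy dual} of a left-invertible operator $T$ is $T'=T(T^*T)^{-1}$ (see \cite{Sh}). Its adjoint is a left inverse of $T$. For $\lambda\notin\sigma_l(T)$, the orthogonal projection onto $\ker(T-\lambda)^*$ is
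\begin{equation}\label{proj}
P_\lambda=I-(T-\lambda)'(T-\lambda)^*.
\end{equation}
It depends norm continuously on $\lambda$, so its rank is locally constant. Hence
\[
\varOmega_\infty(T):=\{\lambda\in\C\setminus\sigma_l(T)\colon \dim\ker(T-\lambda)^*=\infty\}
\]
is an open subset of $\C$. It is contained in $\sigma(T)$.

The \emph{regular set} $\reg(T)$ of $T\in\B(\hh)$ consists of those $\lambda$ for which $\ob{T-\lambda}$ is closed and $\ker(T-\lambda)\subseteq\bigcap_n\ob{(T-\lambda)^n}$. It contains $\C\setminus\sigma_l(T)$. The following facts can be found in \cite[Section~12]{Mu}. The set $\reg(T)$ is open and $\reg(T^*)=\reg(T)^*$. Moreover, for every component $\varOmega$ of $\reg(T)$,
\begin{equation}\label{kato}
\begin{minipage}{0.82\textwidth}
\emph{the space $\hh_\varOmega=\bigcap_n\ob{(T-\lambda)^n}$ is closed and independent of $\lambda\in\varOmega$, and $T-\lambda$ induces a bounded below operator on $\hh/\hh_\varOmega$.}
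\end{minipage}
\end{equation}
In particular, the \emph{nullity} $\dim\ker(T-\lambda)$ and the \emph{deficiency} $\dim\ker(T-\lambda)^*$ are constant on $\varOmega$.

A \emph{generalized resolvent} of $T$ on a connected open set $\varOmega$ is a holomorphic function $G\colon\varOmega\to\B(\hh)$ such that, for all $\lambda,\mu\in\varOmega$,
\begin{gather}
(T-\lambda)G(\lambda)(T-\lambda)=T-\lambda,\qquad G(\lambda)(T-\lambda)G(\lambda)=G(\lambda),\label{geninv}\\
G(\lambda)-G(\mu)=(\lambda-\mu)G(\lambda)G(\mu).\label{resid}
\end{gather}
If $\varOmega\cap\sigma_l(T)=\emptyset$, then $G(\lambda)(T-\lambda)=I$, and $G$ is called a \emph{left resolvent}. Holomorphic solutions of \eqref{geninv} exist on all of $\reg(T)$ (see \cite{Al,Shu,Mu}). The difficulty lies in the resolvent identity \eqref{resid}.

\begin{question}\label{Q}
Does every $T\in\B(\hh)$ have a generalized resolvent on each component of $\reg(T)$? In particular, does it have a left resolvent on each component of $\C\setminus\sigma_l(T)$?
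\end{question}

The question originates in the work of Saphar \cite{Sa} and of Apostol and Clancey \cite{AC1,AC2}; see also the discussions in \cite{BM1,BM2,Mu}. On the Fredholm domain, Apostol and Clancey achieved \eqref{resid} outside an at most countable set lying close to the boundary. Badea and Mbekhta \cite{BM2} showed that generalized resolvents exist on every relatively compact open subset of $\reg(T)$. To the best of our knowledge, Question~\ref{Q} has remained open in both of its forms. Our first result answers it for every nullity and deficiency.

\begin{theorem}\label{main}
For $\alpha,\beta\in\mathbb Z_+\cup\{\infty\}$, the following are equivalent:
\begin{enumerate}
\item[(i)] every Hilbert space operator has a generalized resolvent on each component of its regular set on which the nullity is $\alpha$ and the deficiency is $\beta$,
\item[(ii)] $\alpha,\beta\in\{0,\infty\}$.
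\end{enumerate}
\end{theorem}

We approach the problem through the spectral dichotomy of Chavan and Stochel \cite[Theorem~4.1]{CS}. It implies that, for any left inverse $L$ of a non-invertible operator $T$, the map $z\mapsto1/z$ carries $\C\setminus\sigma(L)$ into $\sigma(T)\setminus\sigma_l(T)$. They show that $L=T'^*$ exhausts the latter set when $T^*T\geqslant I$ and $\sigma_l(T)\subseteq\partial\D$, and that it fails to do so in general \cite[Corollary~4.7 and Example~4.4]{CS}. We let the left inverse vary. The one-sided case of Question~\ref{Q} then asks whether some $L$ exhausts a whole component (see Proposition~\ref{dich}). The next theorem contains both halves of the answer.

\begin{theorem}\label{left}
{\rm (i)} For every integer $n\geqslant1$ and every $\varepsilon>0$, there is a subnormal contraction $T$ with
\[
\sigma(T)=\overline\D,\quad \sigma_l(T)=\partial\D,\quad \dim\ker T^*=n,\quad \operatorname{tr}(I-T^*T)\leqslant\varepsilon,
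\]
every left inverse of which has infinitely many spectral points outside $\overline\D$. This operator has no left resolvent on $\D$.

{\rm (ii)} Let $T$ be left-invertible with $\dim\ker T^*=\infty$. A compact set $\varSigma\subseteq\C$ is the spectrum of a left inverse of $T$ if and only if it contains
\[
\varSigma(T):=\{0\}\cup\{1/\lambda\colon\lambda\in\C\setminus\varOmega_\infty(T)\}.
\]
\end{theorem}

A quantitative relative of Question~\ref{Q} is a formula conjectured by Zem\'anek, which expresses the distance to the left spectrum through spectral radii of left inverses. Badea and Mbekhta established it, together with a version for generalized inverses, for Fredholm operators \cite{BM1} and for Hilbert space operators \cite{BM2}. The one-sided formula needs neither restriction.

\begin{theorem}\label{zem}
If $t$ is a left-invertible element of a complex Banach algebra $\mathcal A$ with unit $e\neq0$, then
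\[
\dist(0,\sigma_l(t))=\sup\{1/r(\ell)\colon \ell\in\mathcal A,\ \ell t=e\}.
\]
\end{theorem}

\begin{remark}
Let $\mathcal A=\B(\hh)$. By Theorem~\ref{left}, the supremum is attained whenever the cokernel is infinite dimensional. For each finite non-zero dimension of the cokernel, there is an operator for which it is not attained.
\hfill$\diamondsuit$
\end{remark}

Here is the plan of the paper. Section~\ref{S2} translates Question~\ref{Q} into a problem about common complements and puts the spectral dichotomy in the exact form we need. The counterexamples are given in Section~\ref{S3}. Section~\ref{S4} is the heart of the paper: it constructs a common complement when the deficiency is infinite (see Theorem~\ref{compl}). Theorems~\ref{main} and \ref{left} are deduced in Section~\ref{S5}, and Theorem~\ref{zem} is proved in the last section.

\section{An invitation to common complements}\label{S2}

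The following reformulation is known (cf.\ \cite{AC1,BM1}). We include its short proof.

\begin{proposition}\label{common}
An operator $T\in\B(\hh)$ has a generalized resolvent on a connected open set $\varOmega$ if and only if there are closed subspaces $E,F$ of $\hh$ such that
\begin{equation}\label{EF}
\hh=E\dotplus\ob{T-\lambda}=F\dotplus\ker(T-\lambda),\qquad\lambda\in\varOmega.
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be a generalized resolvent. By \eqref{resid}, the spaces $E=\ker G(\lambda)$ and $F=\ob{G(\lambda)}$ do not depend on $\lambda$. By \eqref{geninv}, $(T-\lambda)G(\lambda)$ is an idempotent with range $\ob{T-\lambda}$ and kernel $E$. Likewise, $G(\lambda)(T-\lambda)$ is an idempotent with range $F$ and kernel $\ker(T-\lambda)$. This gives \eqref{EF}.

Conversely, \eqref{EF} says that $(f,y)\mapsto(T-\lambda)f+y$ is a bounded bijection of $F\oplus E$ onto $\hh$. Let $G(\lambda)$ be the first component of its inverse. Then $G$ is holomorphic and satisfies \eqref{geninv}. Moreover,
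\[
G(\lambda)(T-\mu)G(\mu)=G(\lambda),\qquad G(\lambda)(T-\lambda)G(\mu)=G(\mu),
\]
because $I-(T-\mu)G(\mu)$ has range in $E$ and $G(\mu)$ has range in $F$. Subtraction yields \eqref{resid}.
\end{proof}

It is convenient to describe $E$ as the range of an operator.

\begin{definition}
For $T\in\B(\hh)$ and $K\in\B(\mathcal E,\hh)$, define $M_K(\lambda)\in\B(\hh\oplus\mathcal E,\hh)$ by
\[
M_K(\lambda)(h,y)=(T-\lambda)h+Ky.
\]
We call $K$ a \emph{completion} of $T$ on a non-empty set $\varOmega$ if $M_K(\lambda)$ is invertible for every $\lambda\in\varOmega$.
\end{definition}

In this case $K$ is bounded below, and $\ob K$ is a closed complement of $\ob{T-\lambda}$ for every $\lambda\in\varOmega$. The next statement is a two-way form of the spectral dichotomy. Like the proof of \cite[Theorem~4.1]{CS}, it rests on a factorization of a linear pencil.

\begin{proposition}\label{dich}
Let $T\in\B(\hh)$ be left-invertible.
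\begin{enumerate}
\item[(i)] The map $L\mapsto\ker L$ is a bijection between the left inverses of $T$ and the closed complements of $\ob T$.
\item[(ii)] If $LT=I$ and $\lambda\in\C$, then $I-\lambda L$ is invertible if and only if $T-\lambda$ is injective and $\hh=\ker L\dotplus\ob{T-\lambda}$.
\item[(iii)] $T$ has a left resolvent on a connected open set $\varOmega\subseteq\C\setminus\sigma_l(T)$ containing $0$ if and only if it has a left inverse $L$ with $1/\lambda\notin\sigma(L)$ for all $\lambda\in\varOmega\setminus\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
A left inverse is prescribed on $\ob T$, so it is determined by the complement on which it vanishes. This gives (i). Let $K$ be the inclusion of $\ker L$ in $\hh$. The inverse of $M_K(0)$ is $h\mapsto(Lh,h-TLh)$, and therefore
\[
M_K(\lambda)M_K(0)^{-1}=(T-\lambda)L+I-TL=I-\lambda L.
\]
This proves (ii). Statement (iii) follows from (i), (ii) and Proposition~\ref{common}.
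\end{proof}

\begin{remark}\label{expansion}
If $T^*T\geqslant I$, then $T'^*$ is a contraction, so $T$ has a left resolvent on $\D$. Theorem~\ref{left}(i) shows that the inequality $T^*T\geqslant I$ cannot be relaxed by an error of small trace norm.
\hfill$\diamondsuit$
\end{remark}

\section{Examples}\label{S3}

For multiplication by $z$ on a space of analytic functions, a one-dimensional common complement is spanned by a function without zeros. We construct a space in which there is no such function. The obstruction is Harnack's inequality, which plays a similar role in the ideal theory of the Nevanlinna class (cf.\ \cite{HMN}). Below, $H^2$ is the Hardy space of $\D$ and $U_+$ is the shift on it.

\begin{example}\label{ex}
Fix $\varepsilon\in(0,1)$. For $k\geqslant1$, put
\[
a_k=1-2^{-k-1}\varepsilon,\qquad c_k=\exp\big((1-a_k)^{-2}\big).
\]
Let $\hh_1$ be the space of all $f\in H^2$ such that
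\[
\|f\|^2:=\|f\|_{H^2}^2+\sum_{k\geqslant1}c_k^2|f(a_k)|^2<\infty,
\]
and let $T_1$ be multiplication by $z$ on $\hh_1$. The map $f\mapsto(f,\{c_kf(a_k)\}_k)$ identifies $\hh_1$ with a closed subspace of $L^2(\partial\D)\oplus\ell^2$. It carries $T_1$ to a restriction of a normal contraction, so $T_1$ is a subnormal contraction. We have
\[
\|f\|^2-\|T_1f\|^2=\sum_{k\geqslant1}(1-a_k^2)\,|c_kf(a_k)|^2,
\]
and each functional $f\mapsto c_kf(a_k)$ has norm at most $1$. Hence
\[
\operatorname{tr}(I-T_1^*T_1)\leqslant\sum_{k\geqslant1}(1-a_k^2)\leqslant\varepsilon.
\]

The space $\hh_1$ contains the Blaschke product with zeros $\{a_k\}$, and also every product obtained from it by deleting one factor. Thus evaluation at any $\lambda\in\D$ is a non-zero bounded functional on $\hh_1$. Suppose that $f\in\hh_1$ and $f(\lambda)=0$. Then $g=f/(z-\lambda)$ lies in $H^2$, and $|g(a_k)|\leqslant 2|f(a_k)|/(1-|\lambda|)$ for all large $k$. So $g\in\hh_1$.

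For an integer $n\geqslant1$, set
\[
T_n=T_1\oplus U_+^{(n-1)}\quad\text{on}\quad\hh_n=\hh_1\oplus(H^2)^{n-1},
\]
and regard the members of $\hh_n$ as $\C^n$-valued functions. By the above, for $\lambda\in\D$ the operator $T_n-\lambda$ is injective, the evaluation $f\mapsto f(\lambda)$ maps $\hh_n$ onto $\C^n$, and
\begin{equation}\label{range}
\ob{T_n-\lambda}=\{f\in\hh_n\colon f(\lambda)=0\}.
\end{equation}
Since $\partial\sigma(T_n)\subseteq\sigma_l(T_n)$, it follows that $\sigma(T_n)=\overline\D$, $\sigma_l(T_n)=\partial\D$ and $\dim\ker T_n^*=n$. Clearly $T_n$ is a subnormal contraction and $\operatorname{tr}(I-T_n^*T_n)\leqslant\varepsilon$.
\hfill$\diamondsuit$
\end{example}

\begin{proposition}\label{nocompl}
For every subspace $E$ of $\hh_n$, there are infinitely many $\lambda\in\D$ such that $E$ is not a complement of $\ob{T_n-\lambda}$.
\end{proposition}

\begin{proof}
We may assume that $E$ has a basis $f_1,\dots,f_n$. By \eqref{range}, the points in question are the zeros of $\Delta=\det[f_1,\dots,f_n]$. Suppose that there are only finitely many. Then $\Delta=q\Delta_1$, where $q$ is a finite Blaschke product and $\Delta_1$ has no zeros in $\D$.

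The coordinates of the $f_j$ belong to $H^2$, so $1+\sum_j\|f_j(z)\|_{\C^n}^2$ has a harmonic majorant $h$. Hadamard's inequality gives $\log|\Delta|\leqslant\frac n2\log h\leqslant\frac n2h$. As $|q|\to1$ at $\partial\D$, there is $C\geqslant0$ for which the harmonic function $v=\frac n2h+C-\log|\Delta_1|$ is positive on $\D$. By Harnack's inequality,
\[
\log|\Delta_1(a_k)|\geqslant-v(a_k)\geqslant-\frac{2v(0)}{1-a_k}.
\]
On the other hand, at $z=a_k$ the entries in the first row of $[f_1,\dots,f_n]$ are $O(1/c_k)$, and the remaining entries are $O((1-a_k)^{-1/2})$. Hence
\[
\log|\Delta(a_k)|\leqslant-\frac1{(1-a_k)^2}+\frac{n-1}2\log\frac1{1-a_k}+O(1).
\]
Since $|q(a_k)|\to1$, these two estimates are incompatible for large $k$.
\end{proof}

\section{A completion principle}\label{S4}

In infinite deficiency the determinant is no longer available, and no other obstruction takes its place.

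\begin{theorem}[Completion Principle]\label{compl}
If $T\in\B(\hh)$ and $\varOmega_\infty(T)\neq\emptyset$, then $T$ has a completion $K\in\B(\ell^2,\hh)$ on $\varOmega_\infty(T)$.
\end{theorem}

The proof has three stages. We first treat the orthogonal sum of $T$ and an infinite ampliation. From this we obtain an operator $K$ which works for $T$ outside a discrete set. Finally, we push the exceptional points to the boundary. Three classical results will be used.

\smallskip
(A) \emph{If $\varOmega\subseteq\varOmega_\infty(T)$ is open, then there is a holomorphic function $s\colon\varOmega\to\B(\ell^2,\hh)$ such that $M_{s(\lambda)}(\lambda)$ is invertible for every $\lambda\in\varOmega$.}

Indeed, $T-\lambda$ has a holomorphic left inverse on $\varOmega$ by Allan's theorem \cite{Al}. Its kernels form a holomorphic bundle with fibre $\ell^2$, and such a bundle over a planar open set is holomorphically trivial \cite{Bu} (see also \cite{Shu,GL}). Let $\kappa(\lambda)\in\B(\hh,\ell^2)$ be the second component of $M_{s(\lambda)}(\lambda)^{-1}$. Then $\kappa$ is holomorphic and
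\begin{equation}\label{kappa}
\kappa(\lambda)s(\lambda)=I,\qquad\ker\kappa(\lambda)=\ob{T-\lambda},\qquad\kappa(\lambda)T=\lambda\kappa(\lambda).
\end{equation}

(B) (Voiculescu \cite{Vo}) \emph{Let $\hh$ be infinite dimensional and let $C^*(T)$ be the unital $C^*$-algebra generated by $T\in\B(\hh)$. If $\varrho$ is a unital $*$-representation of $C^*(T)$ which vanishes on its compact elements, then $T\oplus\varrho(T)$ is unitarily equivalent to a compact perturbation of $T$.}

\smallskip
(C) (Gohberg and Sigal \cite{GS}; see also \cite{GL}) \emph{Let $\varPhi\colon\varOmega\to\B(\ell^2)$ be holomorphic, Fredholm-valued and invertible at some point of each component of $\varOmega$. Then the points where $\varPhi$ is not invertible have no accumulation point in $\varOmega$. The multiplicity}
\[
m(\varPhi,a)=\operatorname{tr}\frac1{2\pi i}\oint_{|\lambda-a|=\eta}\frac{d\varPhi}{d\lambda}\,\varPhi^{-1}\,d\lambda\qquad(\eta>0\text{ small})
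\]
\emph{lies in $\mathbb Z_+$ and vanishes exactly when $\varPhi(a)$ is invertible. For two such functions, $m(\varPhi\varPsi,a)=m(\varPhi,a)+m(\varPsi,a)$.}

\smallskip
By (A), our task is to replace the function $s$ by a constant. The first step is to view $s$ as a single operator into a sufficiently large Bergman space.

\begin{lemma}\label{berg}
Let $\varOmega$ be a non-empty bounded open set and let $s\colon\varOmega\to\B(\mathcal E,\kk)$ be holomorphic, where $\kk\neq\{0\}$. Let $\mathcal Y$ be the Hilbert space of holomorphic functions $f\colon\varOmega\to\kk$ with
\[
\|f\|^2=\int_\varOmega\frac{\|f(z)\|^2}{(1+\|s(z)\|)^2}\,dA(z)<\infty,
\]
where $dA$ is area measure. Then:
\begin{enumerate}
\item[(i)] $\mathcal Y$ is infinite dimensional and contains the constants, and $\xi\mapsto s(\cdot)\xi$ belongs to $\B(\mathcal E,\mathcal Y)$,
\item[(ii)] for $\lambda\in\varOmega$, the evaluation $\ev_\lambda\colon\mathcal Y\to\kk$ is bounded and onto, and multiplication by $z-\lambda$ is injective with range $\ker\ev_\lambda$,
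\item[(iii)] for $R\in\B(\kk)$, the operator $f\mapsto Rf(\cdot)$ on $\mathcal Y$ is unitarily equivalent to $R^{(\infty)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight is continuous, positive and at most $1$. Hence $\mathcal Y$ is complete, evaluations are bounded, and $\mathcal Y$ contains all $\kk$-valued polynomials. The last part of (i) holds by the choice of the weight. If $f\in\mathcal Y$ and $f(\lambda)=0$, then $f/(z-\lambda)$ is bounded near $\lambda$, and is dominated by a multiple of $\|f(z)\|$ elsewhere. This proves (ii). For (iii), note that $\mathcal Y$ is the Hilbert tensor product of $\kk$ and the scalar Bergman space with the same weight.
\end{proof}

The next lemma is related to Read's spectrum-reducing extensions \cite{Re} and to the extensions used in \cite{BM2}. Here the additional space required by such an extension is supplied by a completion of a quotient of $T$.

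\begin{lemma}\label{tri}
Let $T=\left(\begin{smallmatrix}A_1&*\\0&A_2\end{smallmatrix}\right)$ on $\hh=\kk_1\oplus\kk_2$, and let $\varOmega\subseteq\varOmega_\infty(A_1)$ be non-empty and open. If $A_2$ has a completion $J\in\B(\ell^2,\kk_2)$ on $\varOmega$, then $T$ has a completion $K\in\B(\ell^2,\hh)$ on $\varOmega$.
\end{lemma}

\begin{proof}
Let $s\colon\varOmega\to\B(\ell^2,\kk_1)$ be given by (A) for $A_1$. Apply Lemma~\ref{berg} to the holomorphic function $z\mapsto s(\bar z)^*$ on $\varOmega^*$. We obtain a space $\mathcal Y$ and a bounded operator $\varGamma\colon\kk_1\to\mathcal Y$ with $(\varGamma h)(z)=s(\bar z)^*h$. Let $V$ be the adjoint of multiplication by $z$ on $\mathcal Y$, and put $\gamma(\lambda)=\ev_{\bar\lambda}^*$ for $\lambda\in\varOmega$. By Lemma~\ref{berg}(ii), $V-\lambda$ is onto, $\gamma(\lambda)$ is injective, and
\[
\ker(V-\lambda)=\gamma(\lambda)\ell^2,\qquad\varGamma^*\gamma(\lambda)=s(\lambda).
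\]
Use a unitary operator to regard $J$ as defined on $\mathcal Y$, and set
\[
K=\varGamma^*+JV-TJ\in\B(\mathcal Y,\hh).
\]
Then $M_K(\lambda)(h,y)=X(h-Jy,y)$, where
\[
X(h,y)=(T-\lambda)h+\varGamma^*y+J(V-\lambda)y.
\]
So it suffices to show that $X$ is bijective.

Write $h=h_1\oplus h_2$. The $\kk_2$-component of $X(h,y)$ is
\[
(A_2-\lambda)h_2+J(V-\lambda)y.
\]
Since $J$ is a completion and $V-\lambda$ is onto, this component takes every value in $\kk_2$. It vanishes exactly when $h_2=0$ and $y=\gamma(\lambda)\xi$ for some $\xi\in\ell^2$. On such pairs,
\[
X(h_1,\gamma(\lambda)\xi)=(A_1-\lambda)h_1+s(\lambda)\xi,
\]
and the right side defines a bijection of $\kk_1\oplus\ell^2$ onto $\kk_1$. Hence $X$ is bijective. Finally, identify $\mathcal Y$ with $\ell^2$.
\end{proof}

\begin{lemma}\label{ampl}
Let $T\in\B(\hh)$ and $R\in\B(\kk)$, and let $\varOmega\subseteq\varOmega_\infty(T)\cap\varOmega_\infty(R)$ be non-empty and open. Then $T\oplus R^{(\infty)}$ has a completion on $\varOmega$ with domain $\ell^2$.
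\end{lemma}

\begin{proof}
Let $s$ and $\kappa$ be given by (A) for $R$, and let $\mathcal Y$ be the space of Lemma~\ref{berg} for this $s$. We realize $R^{(\infty)}$ as the pointwise action $\mathbf R$ of $R$ on $\mathcal Y$. For $f\in\mathcal Y$, define the holomorphic function $\widetilde f(z)=\kappa(z)f(z)$. By \eqref{kappa},
\[
\widetilde{\mathbf Rf}(z)=z\widetilde f(z),\qquad\widetilde{s(\cdot)\xi}\equiv\xi.
\]
Thus $\mathcal N=\{f\in\mathcal Y\colon\widetilde f=0\}$ is a closed $\mathbf R$-invariant subspace. Let $A_2$ be the operator induced by $\mathbf R$ on $\mathcal Y/\mathcal N$, and put $J\xi=s(\cdot)\xi+\mathcal N$. We claim that $J$ is a completion of $A_2$ on $\varOmega$. Fix $\lambda\in\varOmega$.

If $(\mathbf R-\lambda)f+s(\cdot)\xi\in\mathcal N$, then $(z-\lambda)\widetilde f(z)+\xi=0$ on $\varOmega$. Hence $\xi=0$ and $f\in\mathcal N$. This is injectivity.

For surjectivity, let $f\in\mathcal Y$ and write $f(\lambda)=(R-\lambda)x+s(\lambda)\xi$. By Lemma~\ref{berg}, there is $g\in\mathcal Y$ with
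\[
f(z)=(R-\lambda)x+s(z)\xi+(z-\lambda)g(z),\qquad z\in\varOmega.
\]
Regard $x$ as a constant function. Applying $\kappa(z)$ shows that
\[
f-(\mathbf R-\lambda)(x+g)-s(\cdot)\xi\in\mathcal N,
\]
which proves the claim.

The restriction $A_1=T\oplus\mathbf R|_{\mathcal N}$ satisfies $\varOmega\subseteq\varOmega_\infty(A_1)$. Now apply Lemma~\ref{tri} to $T\oplus\mathbf R$ with $\kk_1=\hh\oplus\mathcal N$.
\end{proof}

For the rest of this section, $T$ is as in Theorem~\ref{compl}, $\varOmega=\varOmega_\infty(T)$, and $s,\kappa$ are given by (A) for $T$. For $K\in\B(\ell^2,\hh)$, put
\[
\varPhi_K(\lambda)=\kappa(\lambda)K,\qquad\lambda\in\varOmega.
\]
Since
\[
M_{s(\lambda)}(\lambda)^{-1}M_K(\lambda)=\begin{pmatrix}I&*\\0&\varPhi_K(\lambda)\end{pmatrix},
\]
the operator $\varPhi_K(\lambda)$ is invertible, or Fredholm of a given index, exactly when $M_K(\lambda)$ is. Call $K$ \emph{admissible} if $\varPhi_K$ satisfies the hypotheses of (C). In that case $\varPhi_K$ has index $0$ throughout $\varOmega$.

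\begin{lemma}\label{adm}
There exists an admissible $K$.
\end{lemma}

\begin{proof}
Take a faithful unital representation of the quotient of $C^*(T)$ by its compact elements. Compose it with the quotient map, and let $\varrho$ be the infinite ampliation of the result. Put $R=\varrho(T)$.

Let $\lambda\in\varOmega$. The Cauchy dual $(T-\lambda)'$ belongs to $C^*(T)$ (cf.\ \cite[Section~8]{CS}). Therefore $R-\lambda$ is left-invertible with Cauchy dual $\varrho((T-\lambda)')$. By \eqref{proj}, $\varrho(P_\lambda)$ is the orthogonal projection onto $\ker(R-\lambda)^*$. As $P_\lambda$ is not compact, $\varrho(P_\lambda)$ is non-zero, and hence has infinite rank. Thus $\varOmega\subseteq\varOmega_\infty(R)$.

By Lemma~\ref{ampl} and (B), some compact perturbation of $T$ has a completion $K_0\in\B(\ell^2,\hh)$ on $\varOmega$. It follows that $\varPhi_{K_0+C}(\lambda)$ is Fredholm of index $0$ for every $\lambda\in\varOmega$ and every compact $C\in\B(\ell^2,\hh)$.

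Choose a point $\lambda_j$ in each of the at most countably many components of $\varOmega$. The compact operators $C$ for which $\varPhi_{K_0+C}(\lambda_j)$ is invertible form a relatively open set. This set is also dense. Indeed, a Fredholm operator of index $0$ becomes invertible after adding a suitable finite rank operator $X$ of arbitrarily small norm, and $X=\kappa(\lambda_j)s(\lambda_j)X$. By Baire's theorem, one $C$ works for all $j$. Then $K_0+C$ is admissible.
\end{proof}

To remove the remaining singular points, we multiply $\varPhi_K$ on the right by linear pencils. Let $P$ be an orthogonal projection on $\ell^2$ and let $N=PNP\in\B(\ell^2)$. Define
\[
K[P,N]=K(I-P)+TKP-KN,\qquad Z_{P,N}(\lambda)=I-P+\lambda P-N.
\]
The map $K\mapsto K[P,N]$ is linear, of norm at most $1+\|T\|+\|N\|$. By \eqref{kappa},
\begin{equation}\label{mult}
\varPhi_{K[P,N]}=\varPhi_KZ_{P,N}.
\end{equation}
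A direct computation shows that
\begin{equation}\label{comp}
\big(K[P_1,N_1]\big)[P_2,N_2]=K[P_1+P_2,N_1+N_2]\quad\text{if }P_1P_2=0.
\end{equation}
The following lemma exploits the fact that a long Jordan block has $1$ as an approximate reducing eigenvalue. This device is familiar from the approximation of operators by nilpotents (see \cite{He}).

\begin{lemma}\label{step}
Let $K$ be admissible, let $a\in\varOmega$ satisfy $m(\varPhi_K,a)>0$, and let $b\in\partial\varOmega$ and $\varepsilon>0$. Let $\mathcal F$ be a finite dimensional subspace of $\ell^2$. Then there are an admissible $\widehat K$, a finite rank orthogonal projection $P$ with $\ob P\perp\mathcal F$, and an operator $N=PNP$ such that
\begin{enumerate}
\item[(i)] $m(\varPhi_{\widehat K},a)=m(\varPhi_K,a)-1$, and the multiplicities at all other points of $\varOmega$ are unchanged,
\item[(ii)] $\|N-bP\|\leqslant|a-b|$,
\item[(iii)] $\|\widehat K-K[P,N]\|\leqslant\varepsilon$.
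\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\varPhi_K(a)$ has index $0$ and is not invertible, so its kernel contains a unit vector $y$. By \eqref{kappa}, $Ky=(T-a)x$ for some $x\in\hh$. Let $Q$ be the orthogonal projection onto $\C y$. Let $K^\flat$ agree with $K$ on $y^\perp$ and send $y$ to $x$. Then
\begin{equation}\label{flat}
K=K^\flat[Q,aQ].
\end{equation}
The pencil $Z_{Q,aQ}$ has multiplicity $1$ at $a$ and is invertible elsewhere. Since $K^\flat-K$ has finite rank, \eqref{mult} and (C) show that $K^\flat$ is admissible and satisfies (i) in place of $\widehat K$.

Let $d\geqslant2$ be an integer. Choose an orthogonal projection $P$ of rank $d-1$ whose range is orthogonal to $y$ and to $\mathcal F$. The range of $Q+P$ has an orthonormal basis $u_1,\dots,u_d$ with $y=d^{-1/2}\sum_ju_j$. Define a nilpotent contraction $S$ by $Su_j=u_{j+1}$ for $j<d$, $Su_d=0$, and $S=0$ on $\ker(Q+P)$. Then
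\[
\|Sy-y\|=\|S^*y-y\|=d^{-1/2}.
\]
Put
\[
\widehat N=b(Q+P)+(a-b)S,\qquad N=P\widehat NP,\qquad\widehat K=K^\flat[Q+P,\widehat N].
\]
The pencil $Z_{Q+P,\widehat N}$ is invertible at every point other than $b$, and $b\notin\varOmega$. Hence $\widehat K$ is admissible and (i) holds. Statement (ii) follows from $N-bP=(a-b)PSP$.

By \eqref{comp} and \eqref{flat}, $K[P,N]=K^\flat[Q+P,aQ+N]$. Therefore
\[
K[P,N]-\widehat K=K^\flat(\widehat N-aQ-N)=(a-b)K^\flat\big((S-I)Q+Q(S-I)P\big).
\]
The norm of this operator is at most $2|a-b|\,\|K^\flat\|\,d^{-1/2}$. Since $K^\flat$ does not depend on $d$, (iii) holds for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{compl}}]
Let $K_0$ be admissible (Lemma~\ref{adm}). List the points where $\varPhi_{K_0}$ is not invertible as $a_1,a_2,\dots$, repeating each according to its multiplicity. If the list is finite, then finitely many applications of Lemma~\ref{step} produce a completion. Assume that it is infinite.

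Let $b_j$ be a point of $\partial\varOmega$ nearest to $a_j$. For $k\in\mathbb Z_+$, put
\[
r_k=\sup_{j>k}|a_j-b_j|,\qquad\varOmega_k=\{\lambda\in\varOmega\colon\dist(\lambda,\partial\varOmega)\geqslant2r_k\}.
\]
The set $\varOmega$ is bounded and the list has no accumulation point in it, so $r_k\to0$. The sets $\varOmega_k$ are compact and cover $\varOmega$. Moreover, $a_j\notin\varOmega_k$ for $j>k$. Set $C=1+4\|T\|$.

We apply Lemma~\ref{step} successively, with $(a,b)=(a_j,b_j)$ and $\mathcal F=\sum_{i<j}\ob{P_i}$ at step $j$. This gives admissible operators $K_j$, mutually orthogonal projections $P_j$, and operators $N_j=P_jN_jP_j$ such that
\[
K_j=K_{j-1}[P_j,N_j]+D_j,\qquad\|D_j\|\leqslant\varepsilon_j,\qquad\|N_j-b_jP_j\|\leqslant|a_j-b_j|.
\]
The singular points of $\varPhi_{K_j}$, counted with multiplicity, are $a_{j+1},a_{j+2},\dots$. The numbers $\varepsilon_j$ are chosen along the way. Once $K_k$ is known, $\varPhi_{K_k}$ is invertible on $\varOmega_k$, so
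\[
\theta_k=\max\{1,1/r_k\}\,\sup_{\lambda\in\varOmega_k}\|\kappa(\lambda)\|\,\|\varPhi_{K_k}(\lambda)^{-1}\|
\]
is finite (we put $\theta_k=0$ if $\varOmega_k$ is empty). We take
\[
\varepsilon_j=\frac{2^{-j}}{C(1+\max_{k<j}\theta_k)}.
\]
Then $\sum_j\varepsilon_j<\infty$ and
\begin{equation}\label{small}
C\theta_k\sum_{j>k}\varepsilon_j<1,\qquad k\in\mathbb Z_+.
\end{equation}

For $k\leqslant n\leqslant\infty$, write $P_k^n$ and $N_k^n$ for the sums of the $P_j$ and of the $N_j$ over all integers $j$ with $k<j\leqslant n$. The infinite sums converge strongly. Since $a_j,b_j\in\sigma(T)$, we have $\|N_k^n\|\leqslant3\|T\|$. Thus each map $X\mapsto X[P_k^n,N_k^n]$ has norm at most $C$. By \eqref{comp} and induction,
\[
K_n=K_k[P_k^n,N_k^n]+\sum_{k<j\leqslant n}D_j[P_j^n,N_j^n],\qquad k\leqslant n<\infty.
\]
Letting $n\to\infty$, we see that $K_n$ converges strongly to an operator $K\in\B(\ell^2,\hh)$, and that
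\begin{equation}\label{near}
\big\|K-K_k[P_k^\infty,N_k^\infty]\big\|\leqslant C\sum_{j>k}\varepsilon_j,\qquad k\in\mathbb Z_+.
\end{equation}

Fix $\lambda\in\varOmega$ and choose $k$ with $\lambda\in\varOmega_k$. The operator $Z=Z_{P_k^\infty,N_k^\infty}(\lambda)$ is the orthogonal sum of an identity operator and the operators $(\lambda-N_j)|_{\ob{P_j}}$, $j>k$. For these $j$ we have $|\lambda-b_j|\geqslant2r_k$ and $\|N_j-b_jP_j\|\leqslant r_k$. Hence $Z$ is invertible and $\|Z^{-1}\|\leqslant\max\{1,1/r_k\}$. By \eqref{mult}, \eqref{near} and \eqref{small},
\[
\big\|\varPhi_K(\lambda)-\varPhi_{K_k}(\lambda)Z\big\|\;\big\|(\varPhi_{K_k}(\lambda)Z)^{-1}\big\|\leqslant C\theta_k\sum_{j>k}\varepsilon_j<1.
\]
So $\varPhi_K(\lambda)$ is invertible, and $K$ is a completion of $T$ on $\varOmega$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{left}}\label{S5}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
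(ii)$\Rightarrow$(i) Let $\varOmega$ be a component of $\reg(T)$ with nullity $\alpha$ and deficiency $\beta$. We first find a closed subspace $E$ complementary to $\ob{T-\lambda}$ for all $\lambda\in\varOmega$. If $\beta=0$, take $E=\{0\}$. If $\beta=\infty$, let $A$ be the compression of $T$ to $\hh_\varOmega^\perp$. By \eqref{kato}, $A-\lambda$ is bounded below and
\[
\ob{T-\lambda}=\hh_\varOmega\oplus\ob{A-\lambda},\qquad\lambda\in\varOmega.
\]
Thus $\varOmega\subseteq\varOmega_\infty(A)$. Take $E=\ob K$, where $K$ is the completion of $A$ provided by Theorem~\ref{compl}.

The same argument applies to $T^*$ on $\varOmega^*$, where the deficiency is $\alpha$. It gives a closed subspace $E_*$ complementary to each of the closed spaces $\ob{(T-\lambda)^*}$, $\lambda\in\varOmega$. Then $F=E_*^\perp$ is complementary to each $\ker(T-\lambda)$. Proposition~\ref{common} now yields a generalized resolvent on $\varOmega$.

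(i)$\Rightarrow$(ii) Suppose that $0<\beta<\infty$, and let $T=T_\beta\oplus(U_+^*)^{(\alpha)}$, with $T_\beta$ as in Example~\ref{ex}. For $\lambda\in\D$, the second summand of $T-\lambda$ is onto. Hence $\D\subseteq\reg(T)$, with nullity $\alpha$ and deficiency $\beta$. If $T$ had a generalized resolvent on the component containing $\D$, then the spaces $\ob{T-\lambda}$, $\lambda\in\D$, would have a common complement. Its orthogonal projection into $\hh_\beta$ would be a common complement of the spaces $\ob{T_\beta-\lambda}$. This contradicts Proposition~\ref{nocompl}.

If $0<\alpha<\infty$, interchange $\alpha$ and $\beta$ and pass to adjoints. Indeed, if $G$ is a generalized resolvent of $T$ on $\varOmega$, then $\lambda\mapsto G(\bar\lambda)^*$ is one for $T^*$ on $\varOmega^*$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{left}}]
(i) We may assume that $\varepsilon<1$. Take $T=T_n$ from Example~\ref{ex}, and let $L$ be any left inverse of $T$. By Propositions~\ref{nocompl} and \ref{dich}(ii), $I-\lambda L$ fails to be invertible for infinitely many $\lambda\in\D$. The reciprocals of these points lie in $\sigma(L)\setminus\overline\D$. By Proposition~\ref{dich}(iii), $T$ has no left resolvent on $\D$.

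(ii) Let $L$ be a left inverse of $T$. Its kernel is infinite dimensional, so $0\in\sigma(L)$. If $I-\lambda L$ is invertible, then $\lambda\in\varOmega_\infty(T)$ by Proposition~\ref{dich}(ii). Hence $\varSigma(T)\subseteq\sigma(L)$.

Conversely, let $\varSigma\supseteq\varSigma(T)$ be compact. Choose a normal operator $N$ on $\ell^2$ with $\sigma(N)=\varSigma$. Let $K$ be given by Theorem~\ref{compl}, and put $K_\varSigma=K-TKN$. By \eqref{kappa},
\[
\varPhi_{K_\varSigma}(\lambda)=\varPhi_K(\lambda)(I-\lambda N),\qquad\lambda\in\varOmega_\infty(T).
\]
Outside $\varOmega_\infty(T)$, the operator $M_{K_\varSigma}(\lambda)$ cannot be invertible. It follows that $M_{K_\varSigma}(\lambda)$ is invertible if and only if $\lambda=0$ or $1/\l\ambda\notin\varSigma$.

In particular, $K_\varSigma$ is bounded below and its range is a closed complement of $\ob T$. Let $L$ be the left inverse of $T$ with this kernel. By Proposition~\ref{dich}(ii), $I-\lambda L$ is invertible exactly when $M_{K_\varSigma}(\lambda)$ is. Since $0$ lies in both $\sigma(L)$ and $\varSigma$, we conclude that $\sigma(L)=\varSigma$.
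\end{proof}

\begin{remark}
None of the operators $T_n$ of Example~\ref{ex} has a left resolvent on $\D$, and the proof of Proposition~\ref{nocompl} applies equally to finite orthogonal sums of copies of $T_1$. By Theorem~\ref{main}, both $T_1^{(\infty)}$ and $T_1\oplus U_+^{(\infty)}$ do have one. So the existence of a global left resolvent does not pass to orthogonal summands.
\hfill$\diamondsuit$
\end{remark}

\section{Banach algebra analogues}

On a smaller disc, the holomorphic completion of (A) can be made constant by truncating its Taylor series and substituting the operator for the variable. This uses no Hilbert space geometry. Throughout, $\mathcal A$ is a complex Banach algebra with unit $e\neq0$.

\begin{proposition}\label{disc}
Let $t\in\mathcal A$ be left-invertible and let $0<r<d:=\dist(0,\sigma_l(t))$. Then $t$ has a left inverse $\ell$ with $r(\ell)<1/r$.
\end{proposition}

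\begin{proof}
By Allan's theorem \cite{Al}, there is a holomorphic function $g\colon\D_d\to\mathcal A$ with $g(z)(t-z)=e$. Then $p(z)=e-(t-z)g(z)$ is an idempotent, and $p(z)t=zp(z)$. Put $p_0=p(0)$.

We use Kato's transformation function \cite[Chapter~II, \S4.2]{Ka}. Let a dot denote differentiation, and set $q=\dot pp-p\dot p$. Let $u$ and $v$ be the holomorphic solutions on $\D_d$ of
\[
\dot u=qu,\qquad\dot v=-vq,\qquad u(0)=v(0)=e.
\]
By uniqueness for linear differential equations, $vu=uv=e$. Differentiating $p^2=p$ gives $p\dot pp=0$, and hence $\dot p=qp-pq$. So $vpu$ is constant, equal to $p_0$. The function $\kappa=vp=p_0v$ therefore satisfies
\[
\kappa(z)t=z\kappa(z),\qquad u(z)\kappa(z)=p(z).
\]

Write $u(z)=\sum_jz^ju_j$, and for $n\in\mathbb Z_+$ put $k=\sum_{j\leqslant n}t^ju_jp_0$. Then
\[
\kappa(z)k=p_0v(z)\Big(\sum_{j\leqslant n}z^ju_j\Big)p_0,
\]
which tends to $p_0$ uniformly on $\overline{\D_r}$ as $n\to\infty$. Fix $n$ so large that $\|\kappa(z)k-p_0\|<1$ on $\overline{\D_r}$. For these $z$, the element $\kappa(z)k$ has an inverse $\psi(z)$ in the algebra $p_0\mathcal Ap_0$. Define
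\[
\ell(z)=g(z)\big(e-k\psi(z)\kappa(z)\big),\qquad|z|\leqslant r.
\]
We have
\[
\ell(z)(t-z)=e,\qquad\ell(z)k=0,\qquad(t-z)\ell(z)=e-k\psi(z)\kappa(z).
\]
The first identity follows from $\kappa(z)(t-z)=0$, and the second from $kp_0=k$. The third holds because $p(e-k\psi\kappa)=u(\kappa-p_0\kappa)=0$.

Consequently, $\ell(z)(t-w)\ell(w)=\ell(z)$ and $\ell(z)(t-z)\ell(w)=\ell(w)$ for $z,w\in\overline{\D_r}$. Subtracting, we get
\[
\ell(z)-\ell(w)=(z-w)\ell(z)\ell(w).
\]
In particular, the values of this function commute. With $\ell=\ell(0)$, it follows that $e+z\ell(z)$ is the inverse of $e-z\ell$ for $|z|\leqslant r$. Hence $\ell t=e$ and $r(\ell)<1/r$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{zem}}]
If $\ell t=e$ and $|z|\,r(\ell)<1$, then $\ell(t-z)=e-z\ell$ is invertible, so $z\notin\sigma_l(t)$. Thus the supremum is at most $\dist(0,\sigma_l(t))$. The reverse inequality is Proposition~\ref{disc}.
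\end{proof}

\end{document}
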